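\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\tm}{\mathrm t}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Car}{Car}
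\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\CH}{CH}

\begin{document}
\title{The kernel of tame reciprocity over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We show that the kernel of the tame reciprocity map of any separated scheme of finite type over a local or higher local field is the direct sum of a finite group and a divisible group. No prime is excluded, in any characteristic. With unrestricted ramification over a local field of positive characteristic, the same statement holds for normal affine or proper varieties and fails for the punctured plane.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $k$ be a local field of residue characteristic $p$. The reciprocity map of a smooth projective curve over $k$ has divisible kernel, by the work of Bloch, Saito and Kato--Saito \cite{Bloch,Saito,KS83}. For surfaces this can fail \cite{Sato}, but Jannsen--Saito \cite{JS} showed that the kernel is the direct sum of a finite group and a group divisible by the integers invertible in $k$. Forr\'e \cite{Forre} obtained such a decomposition in all dimensions, with divisibility by the integers prime to $p$.

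Gupta--Krishna--Rathore \cite[Thm.~1.2]{GKR} extended these results to open subschemes $X$ of smooth projective varieties. They study the two maps
\[
\rho_X\colon C(X)\to\pi_1^{\ab}(X),\qquad
\rho^\tm_X\colon C^\tm(X)\to\pi_1^{\ab,\tm}(X),
\]
where $C^\tm(X)$ is Yamazaki's tame class group \cite{Yamazaki}. They prove that each kernel is the direct sum of a finite group and a group $D$ divisible by the integers prime to $p$. In characteristic zero they get divisibility by $p$ when $\dim X\le2$. In characteristic $p$ they get it for $\rho_X^\tm$ when $\dim X=1$.

The later papers \cite{GKR2,HS} study torsion and unique divisibility, and \cite{GKR2} also treats $K$-groups of large degree over higher local fields. The survey \cite{Luders} lists the $p$-part in dimension greater than two as open, even for smooth projective varieties.

\subsection{Main results}
We remove the restrictions on the prime, the dimension, the singularities and the compactification, and we allow higher local fields. The definitions over such fields are recalled in \S\ref{sec:rec}.

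\begin{thm}\label{thm:main}
Let $k$ be an $N$-local field of any characteristic, with $N\ge1$. Let $X$ be a separated $k$-scheme of finite type. Then
\[
\Ker\bigl(\rho^\tm_X\colon C^\tm(X)\to\pi_1^{\ab,\tm}(X)\bigr)=F\oplus D,
\]
where $F$ is finite and $D$ is divisible.
\end{thm}

We deduce this from a statement about the class group alone. Let $C^\tm(X)_0$ be the kernel of the norm map $C^\tm(X)\to K_N(k)$.

\begin{thm}\label{thm:zero}
If moreover $X$ is geometrically connected, then $C^\tm(X)_0$ is the direct sum of a finite group and a divisible group.
\end{thm}

For the map $\rho_X$, the next result shows that the exclusion of $p$ in \cite[Thm.~1.2]{GKR} can often be dropped, but not always.

\begin{thm}\label{thm:wild}
Let $k$ be a local field and $X$ an integral normal separated $k$-scheme of finite type.
\begin{enumerate}
\item If $\Char(k)=0$, or if $X$ is proper or affine, then $\Ker(\rho_X)$ is the direct sum of a finite group and a divisible group.
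\item If $\Char(k)=p$ and $X$ is a non-affine open subscheme of a smooth affine $k$-scheme, then $\Ker(\rho_X)/p$ is infinite. This applies to $X=\A^2_k\setminus\{0\}$.
\end{enumerate}
\end{thm}

We do not compute the finite summands. Nor do we decide, for every $X$ in characteristic $p$, whether the conclusion of (1) holds.

\subsection{An application to higher Chow groups and norms}
\begin{cor}\label{cor:app}
Let $k$ be an $N$-local field with $N\ge1$.
\begin{enumerate}
\item If $X$ is smooth, projective and geometrically connected of dimension $d$, the kernel of $\CH^{d+N}(X,N)\to K_N(k)$ is the direct sum of a finite group and a divisible group.
\item If $Y\to X$ is a surjective morphism of separated $k$-schemes of finite type, then $C^\tm(Y)\to C^\tm(X)$ has finite cokernel.
\end{enumerate}
\end{cor}

\subsection{Outline of proofs}
We use class field theory only for fields and curves, and over finite fields. It turns a character of $C^\tm(X)$ into a family of Galois characters, indexed by the closed points, that comes from an \'etale cover on every curve. Such families are abelian versions of Wiesend's covering data \cite{Wiesend,KeScJNT,Drinfeld}. We do not try to realize them by covers of $X$. We count them.

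The first step (\S\ref{sec:systems}) specializes unramified families to the special fiber of a regular model. It rests on a ramification criterion of Kerz--Schmidt \cite{KeSc}.

The second and main step is Theorem~\ref{thm:twist}: only finitely many families modulo a prime are killed by a given finite cover. An alteration of degree divisible by $p$ would normally lose the information we need. We take instead a Galois alteration and consider all its unramified twists, which still have regular models. A bound that is uniform in the twist can be proved by induction on $N$, and it also controls inertia. The twisting is Chebotarev's field crossing argument, in the form of Neukirch's Frobenius lifts \cite{Neukirch}. Twists of equivariant alterations appear in Zheng's work on independence of $\ell$ \cite{Zheng}.

A fibration argument in the style of Wiesend shows that, generically, one cover kills all tame families modulo a given prime that vanish at a base point. In \S\ref{sec:large} we rule out large primes and $\Z_\ell$-valued characters. The main theorems follow in \S\ref{sec:end}, and \S\ref{sec:wild} treats $\rho_X$.

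\subsection{Notations}
A $0$-local field is a finite field. For $N\ge1$, an $N$-local field is a complete discrete valuation field $k$ whose residue field $\kappa$ is $(N-1)$-local. We write $\sO_k$ for its valuation ring, and `unramified' refers to this valuation. The characteristic of the last residue field is $p$. The field $k$ has finitely many roots of unity, and its finite Galois extensions are solvable. If $\Char(k)=p$, then $[k:k^p]=p^N$.

We write $\Sch_k$ for the category of separated $k$-schemes of finite type, and $X_{(0)}$ for the set of closed points of $X$. A \emph{regular curve} is a connected regular $C\in\Sch_k$ of dimension one. Its regular compactification is $\ov C$, and $\Delta(C)=\ov C\setminus C$. Any two distinct closed points of a connected $X$ are joined by a chain of images of regular curves.

All $K$-groups are Milnor $K$-groups and all cohomology is \'etale, except for coherent sheaves. The restriction of a class $\phi$ to a point $x$ is $\phi_x$. The special fiber of an $\sO_k$-scheme $\sZ$ is $\sZ_s$.

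\section{The tame reciprocity map}\label{sec:rec}
In this section $k$ is $N$-local with $N\ge1$. We collect what is needed about fields and curves.

\subsection{Almost divisible groups}
Call an abelian group $A$ \emph{almost divisible} if it is the direct sum of a finite group and a divisible group. This holds if and only if $|A/n|$ is bounded for $n\ge1$. Indeed, if $|A/n|$ is maximal, then $nA=mnA$ for all $m$, so $nA$ is divisible and splits off. Hence the property passes to quotients, extensions and subgroups of finite index.

\subsection{Recollection of higher local class field theory}
Let $n$ be a prime power and $\Lambda=\Z/n$. Put $\Lambda(i)=\mu_n^{\otimes i}$ if $n$ is invertible in $k$. If $n=p^r$ and $\Char(k)=p$, put $\nu_r(i)=W_r\Omega^i_{\log}$ and $\Lambda(i)=\nu_r(i)[-i]$. For a field $F\supset k$ we have $K_i(F)/n\cong H^i(F,\Lambda(i))$ by \cite{BK,Voevodsky}. We use the following facts.
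\begin{enumerate}
\item[(K1)] There is an isomorphism $\inv_k\colon H^{N+1}(k,\Lambda(N))\to\Lambda$, compatible with corestriction for finite extensions. Also $H^i(k,P\otimes\Lambda(N))=0$ for $i>N+1$ and every finite Galois $\Lambda$-module $P$ \cite[\S3]{Kato}.
\item[(K2)] The pairing $(\chi,a]=\inv_k(\chi\cup a)$ defines $\rho_k\colon K_N(k)\to\pi_1^{\ab}(k)$. For $L/k$ finite Galois, it induces $K_N(k)/\Nm K_N(L)\cong\Gal(L/k)^{\ab}$; see \cite[\S3]{Kato} and \cite[Part~I, \S\S10, 11]{Inv}.
\item[(K3)] Cup product embeds $\mathrm{Br}(k)$ in $\Hom(K_{N-1}(k),\Q/\Z)$ \cite[\S3]{Kato}.
\item[(K4)] $\Ker(\rho_k)$ is divisible; see \cite{Fesenko} and \cite[Part~I, \S\S6, 10]{Inv}.
\end{enumerate}
We call a homomorphism $K_N(k)\to\Lambda$ \emph{Galois} if it equals $(\chi,-]$ for some $\chi\in H^1(k,\Lambda)$. By (K2), $\chi$ is then unique.

\begin{lem}\label{lem:norm}
\begin{enumerate}
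\item Let $F$ be a field of characteristic $p$ with $[F:F^p]=p^i$, and $E/F$ a finite purely inseparable extension. Then $\Nm\colon K_i(E)\to K_i(F)$ is bijective.
\item For $L/k$ finite, $\Nm\colon K_N(L)\to K_N(k)$ has finite cokernel. A homomorphism $\theta\colon K_N(k)\to\Lambda$ is Galois if and only if $\theta\circ\Nm$ is.
\item For $L/k$ finite and normal with automorphism group $G$, the map $K_N(L)_G\to K_N(k)$ has finite kernel.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\iota\colon K_i(F)\to K_i(F^{1/p})$ be the isomorphism induced by $a\mapsto a^{1/p}$. Restriction equals $p^i\iota$, so $p^i\Nm\circ\,\iota=p^i$. Since $K_i(F)$ has no $p$-torsion \cite{Izh}, we get $\Nm=\iota^{-1}$. In general, $E$ lies in some $F^{1/p^r}$. Thus all purely inseparable norms are surjective, and then bijective.

(2) The first claim follows from (1) and (K2). These also show that $\theta$ is Galois exactly when it kills the norms from some finite extension, which gives the second.

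(3) By (1) we may assume that $L/k$ is Galois and nontrivial. Choose a normal subgroup $H\subset G$ of prime index. By induction and (2), $K_N(L)_H\to K_N(L^H)$ has finite kernel and cokernel. Hence the induced map on $G/H$-coinvariants has finite kernel. Finally, $K_N(L^H)_{G/H}\to K_N(k)$ is injective by Hilbert's Theorem 90 for Milnor $K$-theory (\cite[Thm.~3.2]{HW}, and \cite{Izh} when the degree is the characteristic).
\end{proof}

\subsection{The tame class group}
For a regular curve $C$, let $U(C)$ consist of those $a\in K_{N+1}(k(C))$ such that $\partial_x(a)=0$ and $\partial_x(\{f\}\cdot a)=0$ for all $x\in\Delta(C)$ and $f\in k(C)^\times$. It suffices to take for $f$ a uniformizer at $x$. Weak approximation gives an exact sequence
\begin{equation}\label{eq:U}
0\to U(C)\to K_{N+1}(k(C))\to\bigoplus_{x\in\Delta(C)}\bigl(K_N(k(x))\oplus K_{N+1}(k(x))\bigr)\to0 .
\end{equation}
For $X\in\Sch_k$ we put
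\[
C^\tm(X)=\Coker\Bigl(\partial\colon\bigoplus_C U(C)\to\bigoplus_{x\in X_{(0)}}K_N(k(x))\Bigr),
\]
where $C$ runs through the normalizations of the integral closed curves in $X$. For $N=1$ this is the group of \cite{Yamazaki} and \cite[\S3.2]{GKR}. For proper $X$ it is $SK_N(X)$.

The norms on closed points make $C^\tm$ covariant for all morphisms. Indeed, norms commute with residues, so by the projection formula a nonconstant map $C'\to C$ sends $U(C')$ into $U(C)$. Constant maps are covered by Weil reciprocity. For a homomorphism $\theta$ on $C^\tm(X)$, we write $\theta_x$ for its restriction to $K_N(k(x))$.

Let $H^1_\tm(X,\Lambda)\subset H^1(X,\Lambda)$ consist of the classes whose pull-back to every regular curve $C$ is tamely ramified along $\Delta(C)$. The group $\pi_1^{\ab,\tm}(X)$ is the Pontryagin dual of $H^1_\tm(X,\Q/\Z)$. The map $\rho^\tm_X$ is defined by the pairing
\begin{equation}\label{eq:pair}
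(\phi,(a_x))\longmapsto\sum_x(\phi_x,a_x].
\end{equation}
That this factors through $C^\tm(X)$ is a statement about curves, reproved below.

\subsection{Curves}\label{sec:curves}
Call a regular curve $C$ \emph{nice} if $\ov C$ is smooth and geometrically connected over the base field. Every regular curve $C$ has a finite radicial cover $C'$ that is nice over a finite extension of $k$. Passing to $C'$ does not change $H^1$ or $H^1_\tm$.

It does not change $C^\tm$ either. In characteristic $p$, the norm is bijective on $K_{N+1}(k(C'))$ and on the groups $K_N(k(x'))$, by Lemma~\ref{lem:norm}(1). It is also bijective on the groups $K_{N+1}(k(x'))$, which are uniquely $p$-divisible by \cite{BK,Izh}. So it identifies $U(C')$ with $U(C)$.

For nice $C$, the geometric group $H^1_\tm(C_{k^{\rm sep}},\Lambda)$ is finite. It follows for every regular curve and every $c\in C_{(0)}$ that
\begin{equation}\label{eq:fincurve}
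\Ker\bigl(H^1_\tm(C,\Lambda)\to H^1(k(c),\Lambda)\bigr)\ \text{ is finite.}
\end{equation}

The next proof follows the classical argument for $N=1$ \cite{Saito,KS83}.

\begin{prop}\label{prop:curve}
Let $C$ be a nice curve. The pairing \eqref{eq:pair} factors through $C^\tm(C)$. Suppose that $n$ is prime or that $C(k)\ne\emptyset$. Then every homomorphism from
\[
V_n=\Ker\bigl(C^\tm(C)/n\to K_N(k)/n\bigr)
\]
to $\Lambda$ is induced by a class in $H^1_\tm(C,\Lambda)$.
\end{prop}
\begin{proof}
If $n$ is a power of $\Char(k)$, we replace $C$ by $\ov C$. This does not change $H^1_\tm(C,\Lambda)$, nor does it change $C^\tm(C)/n$, by \eqref{eq:U} and the $p$-divisibility of $K_{N+1}(k(x))$. In all cases we now have $H^1_\tm=H^1$. Let $j\colon C\to\ov C$ and $f\colon C\to\Spec(k)$ be the natural maps.

\emph{Step 1: an embedding.} Let $R$ be the semilocal ring of $\ov C$ at $\Delta(C)$, with $R=k(C)$ if $C=\ov C$. Localization and purity (see \cite{Shiho} for $\nu_r$) give an exact sequence
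\[
H^{N+1}(R,j_!\Lambda(N+1))\to\bigoplus_{x\in C_{(0)}}K_N(k(x))/n\to H^{N+2}_c(C,\Lambda(N+1)).
\]
The image of the first group in $K_{N+1}(k(C))/n$ consists of the classes with zero residue and zero specialization along $\Delta(C)$. By \eqref{eq:U} this is the image of $U(C)$. Thus $C^\tm(C)/n$ embeds in $H^{N+2}_c(C,\Lambda(N+1))$.

\emph{Step 2: duality.} We claim that there is a trace $Rf_!\Lambda(N+1)[2]\to\Lambda(N)$, whose composite with the Gysin map of a closed point is the corestriction, and which induces an isomorphism
\begin{equation}\label{eq:dual}
Rf_!\Lambda(N+1)[2]\cong R\mathcal{H}om_\Lambda(Rf_*\Lambda,\Lambda(N)).
\end{equation}
For $n$ invertible in $k$ this is Poincar\'e duality.

Otherwise $n=p^r$ and $C$ is proper. Put $F=k^{\rm sep}$. The sheaf $\nu_1(N+1)$ is the kernel of the surjection $\Car-1$ on $\Omega^{N+1}_C=\Omega^1_{C/k}\otimes_k\Omega^N_k$, where $\Car$ is the Cartier operator. Serre duality gives
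\[
H^i(C_F,\Omega^{N+1})=\Hom_F(H^{1-i}(C_F,\sO),\Omega^N_F),
\]
and $\Car$ acts on the right by $\lambda\mapsto\Car\circ\lambda\circ\mathrm{Frob}$. The space $H^{1-i}(C_F,\sO)$ contains $H^{1-i}(C_F,\Z/p)\otimes F$, and Frobenius is nilpotent on the quotient. Since $\Car-1$ is surjective on $\Omega_F^N$, it is surjective on $H^i(C_F,\Omega^{N+1})$, and
\[
H^i(C_F,\nu_1(N+1))=\Hom(H^{1-i}(C_F,\Z/p),\nu_1(N)(F)).
\]
This proves \eqref{eq:dual} for $r=1$.

In particular the cohomology of $\nu_1(N+1)$ on $C_F$ vanishes above degree one, and the Gysin map of a rational point is onto $H^1$. By d\'evissage the same holds for $\nu_r(N+1)$. Step 1 also works over $F$, so $H^1(C_F,\nu_r(N+1))=C^\tm(C_F)/n$, and the norm maps this group isomorphically onto $\nu_r(N)(F)$. This defines the trace. The resulting morphism \eqref{eq:dual} is an isomorphism because it is one after applying $\otimes^L_\Lambda\Z/p$.

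By (K1) and the projection formula, \eqref{eq:pair} is the restriction of the pairing between $H^1(C,\Lambda)$ and $H^{N+2}_c(C,\Lambda(N+1))$ given by the trace and $\inv_k$. This proves the first assertion.

\emph{Step 3.} Let $H=H^1(C_{k^{\rm sep}},\Lambda)$, a finite free $\Lambda$-module, and let $H^\vee$ be its dual. By \eqref{eq:dual} and (K1), we have exact sequences
\begin{gather*}
H^1(C,\Lambda)\to H^0(k,H)\xrightarrow{d}H^2(k,\Lambda),\\
H^{N-1}(k,\Lambda(N))\xrightarrow{d'}H^{N+1}(k,H^\vee(N))\to H_c^{N+2}(C,\Lambda(N+1))\to K_N(k)/n,
\end{gather*}
whose maps are adjoint up to sign. For a finite Galois $\Lambda$-module $P$, the map $H^{N+1}(k,P(N))\to H^0(k,P^\vee)^\vee$ is bijective. Indeed, both sides are right exact in $P$, and (K1) gives the claim for permutation modules. In particular, $V_n$ is finite.

Let $a\in V_n$ be orthogonal to $H^1(C,\Lambda)$. Lift it to $\beta\in H^0(k,H)^\vee$. Then $\beta$ kills $\Ker(d)$, so it is a character of the finite group $\mathrm{Image}(d)$. If $C(k)\neq\emptyset$ or $n$ is a power of $\Char(k)$, then $d=0$ and $\beta=0$.

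Otherwise $n$ is a prime invertible in $k$. The pairing of $H^2(k,\Lambda)$ with $H^{N-1}(k,\Lambda(N))$ then has no kernel on the left. This follows from (K3) over $k(\mu_n)$, by restriction and corestriction. Hence $\beta$ lies in the image of $d'$.

In both cases $a=0$. Since $V_n$ is finite, the proposition follows.
\end{proof}

\section{Compatible systems of characters}\label{sec:systems}
In this section $k$ is $N$-local with $N\ge0$, and $\Lambda=\Z/\ell$ for a prime $\ell$, which may equal $p$.

\subsection{Definition and first properties}
\begin{defn}
A \emph{system} on $X\in\Sch_k$ is a family $\chi=(\chi_x)_{x\in X_{(0)}}$, with $\chi_x\in H^1(k(x),\Lambda)$, satisfying the following condition. For every morphism $f\colon C\to X$ from a regular curve, some $\phi\in H^1(C,\Lambda)$ \emph{induces} $\chi$, meaning that $\phi_c=\chi_{f(c)}|_{k(c)}$ for all $c\in C_{(0)}$. The system is \emph{tame} if $\phi$ can always be taken in $H^1_\tm(C,\Lambda)$. For $N\geq 1$, it is \emph{unramified} if every $\chi_x$ is.
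\end{defn}

Systems form a $\Lambda$-vector space $A(X)$, with the subspace $A^\tm(X)$ of tame systems. Both are contravariant in $X$. Pull-back along a finite radicial surjection is injective.

\begin{lem}\label{lem:link}
Let $N\ge1$ and let $X$ be connected. Let $\theta\colon C^\tm(X)\to\Lambda$ be a homomorphism such that $\theta_x$ is Galois for one $x$. Then there is $\chi\in A^\tm(X)$ with $\theta_x=(\chi_x,-]$ for all $x$.
\end{lem}
\begin{proof}
First let $X$ be a regular curve. We claim that $\theta$ comes from $H^1_\tm(X,\Lambda)$. By \S\ref{sec:curves} we may assume that $X$ is nice and, after subtracting a class in $H^1_\tm(X,\Lambda)$, that $\theta$ kills $V_\ell$. Then $\theta=\theta_0\circ\Nm$ for some linear form $\theta_0$ on $K_N(k)/\ell$. This form is Galois by Lemma~\ref{lem:norm}(2), which proves the claim.

In general, Lemma~\ref{lem:norm}(2) and the claim show, along chains of curves, that every $\theta_x$ is Galois. The claim then shows that the $\chi_x$ form a tame system.
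\end{proof}

The following criterion is \cite[Prop.~4.1]{KeSc}, applied to a regular local ring. Note that, since $\sO_k$ is henselian, the one-dimensional integral closed subschemes of $S$ that meet $U$ are the closures of the points $z$ below.

\begin{lem}[Kerz--Schmidt]\label{lem:KS}
Let $N\ge1$. Let $S$ be the spectrum of a regular local ring of a flat $\sO_k$-scheme of finite type at a closed point of its special fiber. Let $U$ be a nonempty open subset of the generic fiber of $S$, and $\phi\in H^1(U,\Lambda)$. If $\phi_z$ is unramified for all $z\in U$ with $k(z)/k$ finite, then $\phi$ extends to $S$.
\end{lem}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item Let $C$ be a regular curve, $U\subset C$ a dense open subset, and $\phi\in H^1(U,\Lambda)$ a class vanishing at all closed points of $U$. Then $\phi$ extends to $C$ and vanishes at all closed points of $C$.
\item A family $(\chi_c)$ on a regular curve $C$ that is Zariski locally induced by classes is induced by one class on $C$.
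\item A system on a regular scheme that vanishes on a dense open subset is zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $N=0$, then $\phi=0$ by Chebotarev's theorem. If $N\ge1$, then $\ov C$ has a regular proper model by Lipman's theorem, and $\phi$ extends to $C$ by Lemma~\ref{lem:KS}. Let $c\in C_{(0)}$. To prove $\phi_c=0$, we pass to a radicial cover and extend scalars to the residue field of the point over $c$. So we may assume that $C$ is smooth and $c$ is rational. By the implicit function theorem, $c'\mapsto\phi_{c'}$ is locally constant on $C(k)$ for the valuation topology, and $c$ is a limit of points of $U(k)$. Hence $\phi_c=0$.

(2) Fix one of the local classes. By (1), its difference with any other one extends to $C$ and vanishes at all closed points. So the fixed class extends to $C$ and induces the family.

(3) Through any closed point there is a curve that is regular at this point and meets the open subset. Apply (1) to its normalization.
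\end{proof}

\subsection{Specialization}
For a regular local ring $R$, a \emph{regular branch} (resp.\ \emph{regular surface}) in $\Spec(R)$ is a regular closed subscheme of dimension one (resp.\ two).

\begin{lem}\label{lem:branch}
Let $(R,\mathfrak m)$ be a regular local ring of dimension at least two, and $0\ne h\in R$.
\begin{enumerate}
\item Every line in the tangent space is tangent to a regular branch not contained in $V(h)$.
\item Two regular branches with different tangent lines lie on a regular surface.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose regular parameters $f,g$ that are independent modulo $\mathfrak m^2$, with $f$ vanishing on the line. The primes $f+g^j$, for $j\ge2$, are pairwise non-associate, so one of them does not divide $h$. Divide by it and use induction on the dimension.

(2) The ideals $\mathfrak p_1,\mathfrak p_2$ of the branches satisfy $\mathfrak p_1+\mathfrak p_2=\mathfrak m$. So $R/(\mathfrak p_1\cap\mathfrak p_2)=R/\mathfrak p_1\times_{R/\mathfrak m}R/\mathfrak p_2$, and the maximal ideal of this ring has two generators. Hence $\mathfrak p_1\cap\mathfrak p_2$ contains $\dim(R)-2$ members of a regular system of parameters.
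\end{proof}

\begin{prop}\label{prop:sp}
Let $N\ge1$. Let $\sZ$ be a regular, flat, separated $\sO_k$-scheme of finite type, and $Z$ a dense open subset of its generic fiber. Let $\chi\in A(Z)$ be unramified. There is a unique $\spe(\chi)\in A(\sZ_s)$ with the following property. Whenever $z\in Z_{(0)}$ specializes to $w\in\sZ_s$, the character $\chi_z$ is the image of $\spe(\chi)_w$ under
\[
H^1(k(w),\Lambda)\to H^1(\sO_{k(z)},\Lambda)\subset H^1(k(z),\Lambda).
\]
The map $\spe$ is linear and commutes with pull-back along morphisms of pairs $(\sZ,Z)$. It is injective if $\sZ$ is proper.
\end{prop}
\begin{proof}
Let $w$ be a closed point of $\sZ_s$. A \emph{regular lift} of $w$ is a point $z\in Z_{(0)}$ whose closure is regular and contains $w$. This closure is $\Spec(\sO_{k(z)})$, and its residue field is $k(w)$. Regular lifts exist by Lemma~\ref{lem:branch}(1); if $\sO_{\sZ,w}$ has dimension one, there is exactly one. A regular lift $z$ gives a class $\chi_z\in H^1(k(w),\Lambda)$.

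Let $S\subset\Spec(\sO_{\sZ,w})$ be a regular surface meeting $Z$. Then $S\cap Z$ maps to the normalization of its closure in $Z$, which is a regular curve. So some $\phi\in H^1(S\cap Z,\Lambda)$ induces $\chi$, and $\phi$ extends to $S$ by Lemma~\ref{lem:KS}. All regular lifts lying on $S$ therefore give the class $\phi_w$. By Lemma~\ref{lem:branch}(2), two regular lifts with different tangents give the same class. Two with the same tangent can be compared with a third. We define $\spe(\chi)_w$ to be the common class.

This construction commutes with pull-back along $\sZ\times\A^m\to\sZ$. Indeed, given $w'$ over $w$, choose a regular lift $z$ of $w$, and then a regular lift of $w'$ inside $\ov{\{z\}}\times\A^m$. Now let $z$ be any point specializing to $w$. The map $\Spec(\sO_{k(z)})\to\sZ$ lifts to a closed immersion into some $\sZ\times\A^m$. There $z$ is a regular lift, and the asserted property follows. The property implies uniqueness, functoriality, and injectivity in the proper case.

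It remains to check that $\spe(\chi)$ is a system. Let $C_0\to\sZ_s$ be a regular curve over $\kappa$. By Lemma~\ref{lem:local}(2) we may work near a closed point $w$ of $C_0$. After multiplying $\sZ$ by an affine space, we may assume that $C_0$ is a closed subscheme. By Lemma~\ref{lem:branch}, the germ of $C_0$ at $w$ lies on a regular surface $S$ meeting $Z$.

The class $\phi$ above extends to a regular open neighborhood $S'$ of $w$ in the closure of $S$, and it induces $\chi$ on $S'\cap Z$. Every closed point of $S'\cap C_0$ has a regular lift inside $S'$. Hence $\phi$ induces $\spe(\chi)$ on $S'\cap C_0$.
\end{proof}

\section{Finiteness modulo a prime}\label{sec:finite}
We keep $N\ge0$ and $\Lambda=\Z/\ell$. The goal of this section is Theorem~\ref{thm:tamefin}.

\subsection{Alterations}\label{sec:dJ}
We use the following theorem of de Jong \cite[Thm.~5.13, Cor.~5.15]{dJ}, whose construction is projective. Let $N\geq1$. Let $\sY_0$ be an integral, flat, projective $\sO_k$-scheme with an action of a finite group $G$ over $\sO_k$. Let $T\subsetneq\sY_0$ be a $G$-stable closed subset. Then there are a surjection of finite groups $G'\to G$ and an equivariant projective alteration $\sY\to\sY_0$ such that:
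\begin{enumerate}
\item $\sY$ is regular and integral, and $k(\sY)^{G'}/k(\sY_0)^G$ is purely inseparable;
\item the inverse image of $T$ lies in a $G'$-strict normal crossing divisor.
\end{enumerate}
In (2), $G'$-strict means that the divisor has strict normal crossings and that the $G'$-orbit of each component is a disjoint union of components.

\subsection{A uniform bound for twists}
Let $k_\infty/k$ be the $\Z_\ell$-extension obtained by lifting that of the last residue field through successive unramified extensions. Let a finite group $G$ act by $k$-automorphisms on a quasi-projective $k$-scheme $Y$. Then $G\times\Z_\ell$ acts on $Y_\infty=Y\otimes_kk_\infty$. For an open subgroup $\Gamma\subset G\times\Z_\ell$, put $Y_\Gamma=Y_\infty/\Gamma\in\Sch_k$ and
\[
B(Y,\Gamma)=\bigcup_{\Gamma'\subset\Gamma\ {\rm open}}\Ker\bigl(A(Y_\Gamma)\to A(Y_{\Gamma'})\bigr),\qquad
b(Y)=\sup_\Gamma\ \dim_\Lambda B(Y,\Gamma).
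\]

\begin{thm}\label{thm:twist}
We have $b(Y)<\infty$.
\end{thm}
\begin{proof}
We use induction on $N$ and, for fixed $N$, on $\dim Y$, for all groups $G$ at once.

\emph{Step 0: reductions.} Let $U\subset Y$ be a dense $G$-stable open subset with complement $T$. The map $U_\Gamma\sqcup T_\Gamma\to Y_\Gamma$ is bijective with purely inseparable residue field extensions, so $b(Y)\le b(U)+b(T)$. Thus we may shrink $Y$, and assume that it is a disjoint union of integral schemes $Y^i$. Let $G_i$ be the stabilizer of $Y^i$. Then $Y_\Gamma$ is the disjoint union of some of the schemes $(Y^i)_{\Gamma\cap(G_i\times\Z_\ell)}$. So we may assume that $Y$ is integral. We replace $G$ by its image in $\mathrm{Aut}(Y)$ and shrink until $Y$ is regular and $G$ acts freely.

\emph{Step 1: the case $N=0$.} The number of connected components of $Y_\Gamma$ is at most the number of geometric components of $Y$. Let $X$ be one of them, and let $B$ be a finite-dimensional subspace of the image of $B(Y,\Gamma)$ in $A(X)$. It is killed by a connected Galois \'etale cover $X'\to X$ whose group $H$ is a subquotient of $G\times\Z_\ell$. We claim that $B$ embeds in $\Hom(H,\Lambda)$, which has dimension at most $|G|+1$.

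This is clear if $\dim X=0$. Otherwise, choose a finite set $\Sigma\subset X_{(0)}$ on which no nonzero element of $B$ vanishes. By \cite[Thm.~2.15(i)]{Drinfeld}, there is a regular curve $C\to X$, with a section over $\Sigma$, such that $C\times_XX'$ is connected. By Chebotarev's theorem, each $\chi\in B$ is induced on $C$ by a unique class, and this class dies on $C\times_XX'$. It therefore lies in $\Hom(H,\Lambda)$, and it determines $\chi|_\Sigma$. This proves the claim.

\emph{Step 2: choice of a model.} Let $N\ge1$. Embed $Y$ equivariantly in a product of projective spaces indexed by $G$, and let $\sY_0$ be its closure over $\sO_k$. Apply \S\ref{sec:dJ} with $T$ the special fiber. We may assume that $G'$ acts faithfully on $\sY$.

Let $Y'$ be the inverse image of $Y$, and let $H_0=\Ker(G'\to G)$. After shrinking $Y$, the map $Y'/H_0\to Y$ is a finite radicial surjection. So is $Y'_{\Gamma'}\to Y_\Gamma$, where $\Gamma'$ is the inverse image of $\Gamma$. Hence $b(Y)\le b(Y')$.

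Changing notation and shrinking again, we are in the following situation. The group $G$ acts on a regular, integral, flat, projective $\sO_k$-scheme $\sY$. The reduced special fiber $E$ is a $G$-strict normal crossing divisor. The scheme $Y$ is a $G$-stable open subset of the generic fiber on which $G$ acts freely.

For each subgroup $H\subset G$, the quotient $\sY/H$ is normal, hence regular at the generic points of its special fiber. So there is a dense $G$-stable open subset $E^\circ\subset E$ that maps into the regular locus of every $\sY/H$. By induction on $N$, the number $b=b(E^\circ)$ is finite. We shall prove that $b(Y)\le(|G|+1)b$.

Put $\sY_\Gamma=(\sY\otimes\sO_{k_\infty})/\Gamma$, and let $H=\Gamma\cap G$. Then $(\sY/H)\otimes\sO_{k_\infty}\to\sY_\Gamma$ is a pro-\'etale $\Gamma/H$-torsor. So the regular locus of $\sY_\Gamma$ contains $Y_\Gamma$ and the image of $E^\circ_\Gamma$. Call $\Gamma$ \emph{free} if $H=1$; in this case $\sY_\Gamma$ is regular. If $g\in G$ has $\ell$-power order and $0\ne a\in\Z_\ell$, the closed subgroup $\langle(g,a)\rangle$ generated by $(g,a)$ is open and free.

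Let $y$ be a closed point of $Y_\infty$ over $x\in Y_\Gamma$. Its stabilizer $\Gamma_y$ is open and equals $\Gal(k(y)/k(x))$. For $\chi\in B(Y,\Gamma)$, we view $\chi_x$ as a homomorphism $\chi_y\colon\Gamma_y\to\Lambda$. The fixed field of $\Gamma_y\cap G$ is $k(x)k_\infty$, which is unramified over $k(x)$. Hence $\chi_x$ is unramified if $\chi_y$ kills $\Gamma_y\cap G$.

\emph{Step 3: free subgroups.} Let $\Gamma$ be free. All elements of $B(Y,\Gamma)$ are unramified, so Proposition~\ref{prop:sp} gives an injection $\spe\colon B(Y,\Gamma)\to B(E,\Gamma)$. For each component $E_i$ of $E$, the orbit $GE_i$ is regular. The regular closed subschemes $(GE_i)_\Gamma$ cover $E_\Gamma$, and $E^\circ_\Gamma$ is dense in each. By Lemma~\ref{lem:local}(3),
\begin{equation}\label{eq:free}
\spe\colon B(Y,\Gamma)\to B(E^\circ,\Gamma)\ \text{ is injective.}
\end{equation}
In particular, $\dim B(Y,\Gamma)\le b$.

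\emph{Step 4: inertia.} Let $\Gamma$ be arbitrary. Let $B^0\subset B(Y,\Gamma)$ consist of those $\chi$ for which every $\chi_y$ kills $\Gamma_y\cap G$. It is the common kernel of the linear forms $\chi\mapsto\chi_y(g,0)$, where $g\in\Gamma_y\cap G$ has $\ell$-power order.

Take finitely many of these forms, given by pairs $(y_i,g_i)$. As the groups $\Gamma_{y_i}$ are open, there is $a\ne0$ lying in $\ell\cdot(\Gamma_{y_i}\cap\Z_\ell)$ for every $i$. Then $\chi_{y_i}(1,a)=0$ for all $\chi$, so
\[
\chi_{y_i}(g_i,0)=\chi_{y_i}(g_i,a).
\]
The $i$-th form thus factors through the pull-back $B(Y,\Gamma)\to B(Y,\langle(g_i,a)\rangle)$. There are at most $|G|$ such targets, and each has dimension at most $b$ by Step 3. So any finitely many of our forms span a space of dimension at most $|G|b$. Hence $B^0$ has codimension at most $|G|b$.

\emph{Step 5: the unramified part.} Let $\chi\in B^0$. It is unramified. Specialize it on the regular locus of $\sY_\Gamma$, and pull the result back to $E^\circ_\Gamma$. By functoriality of specialization, this gives a linear map $\sigma\colon B^0\to B(E^\circ,\Gamma)$ that is compatible with \eqref{eq:free} for every free $\Gamma'\subset\Gamma$.

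If $\sigma(\chi)=0$, then \eqref{eq:free} shows that $\chi$ vanishes on $Y_{\Gamma'}$ for all such $\Gamma'$. Hence $\chi_y(g,a)=0$ whenever $(g,a)\in\Gamma_y$, the order of $g$ is a power of $\ell$, and $a\ne0$. The same holds for $a=0$, because $\chi\in B^0$. Every element of $\Gamma_y$ has a power with exponent prime to $\ell$ that is of one of these two kinds. So $\chi=0$. Thus $\dim B^0\le b$, which completes the proof.
\end{proof}

\subsection{Tame systems}
\begin{lem}\label{lem:kill}
Let $X\in\Sch_k$ be integral. There are a closed point $x\in X$, an integral scheme $Y$ and a dominant generically finite morphism $Y\to X$ such that every $\chi\in A^\tm(X)$ with $\chi_x=0$ vanishes on $Y$.
\end{lem}
\begin{proof}
We use induction on $\dim X$, the case of dimension zero being trivial. We may replace $X$ by any integral scheme that is dominant and generically finite over it. View $k(X)$ as a function field of transcendence degree one over a subfield containing $k$, extend that subfield finitely, and spread out. We may then assume that $X=\ov X\setminus D$, where $\ov X\to S$ is a smooth projective family of geometrically connected curves over an integral $S$, and $D$ is a disjoint union of sections. We may also assume that $X\to S$ has a section $e$.

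Put $X^*=\ov X$ if $\ell=\Char(k)$, and $X^*=X$ otherwise. Let $f\colon X^*\to S$ be the projection. On each fiber we have $H^1_\tm(X_s,\Lambda)=H^1(X^*_s,\Lambda)$. The sheaf $R^1f_*\Lambda$ is constructible and commutes with base change. After replacing $S$ by an integral \'etale $S$-scheme, it is constant. By the Leray spectral sequence and the section, the group
\[
\Phi=\Ker\bigl(e^*\colon H^1(X^*,\Lambda)\to H^1(S,\Lambda)\bigr)
\]
is finite, and it maps isomorphically to the corresponding group for the fiber over any field-valued point of $S$. Let $X_1\to X$ be a finite \'etale cover that kills $\Phi$.

By induction, choose $s_0\in S$ and $S'\to S$ as in the lemma, and put $x=e(s_0)$. Let $\chi\in A^\tm(X)$ with $\chi_x=0$. Then $e^*\chi$ vanishes on $S'$. On the fiber of $X$ over a closed point of $S'$, the system $\chi$ is therefore induced by an element of $\Phi$. So $\chi$ vanishes on $X_1\times_SS'$. Take for $Y$ a reduced irreducible component of this scheme that dominates $X$.
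\end{proof}

\begin{thm}\label{thm:tamefin}
Let $X\in\Sch_k$ be connected and $x_0\in X_{(0)}$. There are only finitely many $\chi\in A^\tm(X)$ with $\chi_{x_0}=0$.
\end{thm}
\begin{proof}
First let $X$ be integral, and take $x$ and $Y$ as in Lemma~\ref{lem:kill}. We may assume that $k(Y)/k(X)$ is normal, with automorphism group $G$. After shrinking $Y$, it is affine, $G$ acts on it, and $Y/G$ is finite and radicial over a dense open subset $U\subset X$. Note that $Y/G=Y_{G\times\Z_\ell}$ and $Y=Y_{\Z_\ell}$. So the restrictions to $U$ of the tame systems with $\chi_x=0$ embed in $B(Y,G\times\Z_\ell)$. This space is finite by Theorem~\ref{thm:twist}.

By noetherian induction, every $X$ has a finite set $\Sigma$ of closed points such that only finitely many tame systems vanish on $\Sigma$. Now let $X$ be connected, and join $x_0$ to the points of $\Sigma$ by chains of regular curves. Restriction of characters to a finite field extension has finite kernel. Together with \eqref{eq:fincurve}, which also holds for $N=0$, this shows that $\chi_{x_0}=0$ leaves finitely many possibilities for $\chi|_\Sigma$.
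\end{proof}

\section{Large primes and $\Z_\ell$-covers}\label{sec:large}
This section supplies the two remaining inputs. Both are proved by induction on $N$.

\subsection{Vanishing for large primes}
Here $\Lambda=\Z/\ell$ and we let $\ell$ vary. Suppose that $\ell$ is invertible in the residue field $F$ of a discrete valuation ring. A $\Lambda$-valued character of the fraction field has a residue in $H^0(F,\Lambda(-1))$, which vanishes exactly when the character is unramified. The group $H^0(F,\Lambda(-1))$ is zero if $\mu_\ell\not\subset F$.

Call $Y\in\Sch_k$ \emph{standard} if $Y=\sY\setminus D$, where $\sY$ is a regular, integral, flat, projective $\sO_k$-scheme and $D$ is a strict normal crossing divisor containing the reduced special fiber.

\begin{lem}\label{lem:unr}
Let $N\ge1$ and let $Y$ be standard. For all but finitely many $\ell$, every $\chi\in A(Y)$ is unramified.
\end{lem}
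\begin{proof}
Take $\ell\ne p$ such that no stratum of $D$ lying in the special fiber has a primitive $\ell$-th root of unity in its function field. This excludes finitely many primes.

Let $z\in Y_{(0)}$ specialize to $w$. Choose an affine neighborhood $\Spec(R)$ of $w$ on which $D=V(t_1\cdots t_r)$, where the $t_i$ define the components through $w$, and on which $T=V(t_1,\dots,t_r)$ is connected. Let $e_i\ge1$ be the valuation of $t_i$ in $k(z)$, and put
\[
\sZ=\Spec R[s,u_1^{\pm1},\dots,u_r^{\pm1}]/(t_i-u_is^{e_i})_{1\le i\le r},\qquad F=V(s)=T\times\G_m^r .
\]
The ideal $(s,t_1-u_1s^{e_1},\dots,t_r-u_rs^{e_r})$ equals $(s,t_1,\dots,t_r)$. So $\sZ$ is regular along $F$, and $F$ is a regular integral divisor. The complement $\sZ\setminus F$ is $(\Spec(R)\setminus D)\times\G_m$, and we pull $\chi$ back to it.

The map $\Spec(\sO_{k(z)})\to\Spec(R)$ lifts to $\sZ$ with $s$ going to a uniformizer. After multiplying $\sZ$ and $F$ by an affine space, this lift is a closed immersion. Let $w_1\in F$ be the image of the closed point.

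Let $\kappa'$ be the separable closure of $\kappa$ in $\kappa(F)$. It lies in $\kappa(T)$, so $\mu_\ell\not\subset\kappa'$. The scheme $F$ is geometrically irreducible over $\kappa'$ and has positive dimension. So $w_1$ lies on a curve in $F$ that is geometrically irreducible over $\kappa'$ \cite[Cor.~1.9]{CP}. Let $C_0$ be the normalization of this curve; then $\mu_\ell\not\subset\kappa(C_0)$.

Embed $C_0$ in $F\times\A^m$ over $F$, and choose $w_2\in C_0$ over $w_1$. Inside $\Spec(\sO_{k(z)})\times\A^m$, choose a regular branch through $w_2$ on which $s$ is a uniformizer, and let $z'$ be its generic point. The extension $k(z')/k(z)$ has ramification index one. So, comparing residues, it suffices to show that $\chi_{z'}$ is unramified.

This branch and $C_0$ have different tangents at $w_2$, so they lie on a regular surface $S$ by Lemma~\ref{lem:branch}(2). On $S$, the function $s$ is a regular parameter, and its divisor is the germ of $C_0$. Some $\phi\in H^1(S\setminus V(s),\Lambda)$ induces $\chi$. Its residue lies in $H^0(\kappa(C_0),\Lambda(-1))=0$. By purity of the branch locus, $\phi$ extends to $S$. Hence $\chi_{z'}$ is unramified.
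\end{proof}

\begin{prop}\label{prop:large}
Let $X\in\Sch_k$ be connected, and proper if $N=0$. Let $x_0\in X_{(0)}$. For all but finitely many $\ell$, every $\chi\in A(X)$ with $\chi_{x_0}=0$ is zero.
\end{prop}
\begin{proof}
Let $N=0$. The map $x\mapsto\chi_x(\mathrm{Frob}_x)$ factors through $\CH_0(X)$, by Artin reciprocity on curves. The group $\CH_0(X)/\Z[x_0]$ is finite by \cite[Thm.~6.1]{KS86}, and the claim follows.

Let $N\ge1$, and suppose first that $X=\sY\setminus D$ is standard. For large $\ell$, Lemma~\ref{lem:unr} and Proposition~\ref{prop:sp} give an injection $\spe\colon A(X)\to A(\sY_s)$. Let $w_0$ be the specialization of $x_0$. If $\ell>[k(x_0):k]$, then $\chi_{x_0}=0$ implies $\spe(\chi)_{w_0}=0$. Since $\sY_s$ is connected and proper, we conclude by induction on $N$.

Now let $X$ be arbitrary. Every integral scheme in $\Sch_k$ has an alteration that is standard. To see this, compactify over $\sO_k$, use Chow's lemma, blow up the boundary and apply \S\ref{sec:dJ}. By noetherian induction, there are finitely many proper morphisms $Y_i\to X$, with $Y_i$ standard, and an integer $M$, such that every closed point of $X$ has a preimage of degree at most $M$ in some $Y_i$.

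Fix a preimage of $x_0$. Whenever the images of $Y_i$ and $Y_j$ meet, fix closed points of $Y_i$ and $Y_j$ with the same image. Take $\ell$ larger than $M$ and than the degrees of these finitely many points, and large enough for the standard case at each of them. Since $X$ is connected, the vanishing of $\chi$ spreads from $x_0$ to every $Y_i$. As $\ell>M$, we get $\chi=0$.
\end{proof}

\subsection{$\Z_\ell$-covers of curves}
The use of $\ell$-divisible groups in the next proof goes back to Bloch and Yoshida \cite{Bloch,Yoshida}.

\begin{lem}\label{lem:Zl}
Let $N\ge0$, let $\ell$ be any prime, and let $C$ be a smooth connected projective curve over $k$. If $\phi\in H^1(C,\Z_\ell)$ vanishes at one closed point $c$, then it vanishes at all closed points.
\end{lem}
\begin{proof}
Restriction of $\Z_\ell$-valued characters to a finite field extension is injective. So we may extend $k$ and assume that $C$ is geometrically connected and $c$ is rational. If $N=0$, then $\phi=0$, because the geometric part of $\pi_1^{\ab}(C)$ is finite.

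Let $N\ge1$. We may assume that $C$ has a semistable model $\sC$ whose Jacobian $\mathcal J=\mathrm{Pic}^0_{\sC/\sO_k}$ has split toric part. Let $J$ be the generic fiber of $\mathcal J$. On $C$, and likewise on $\sC$, the $\Z/\ell^r$-torsors trivial along the section $c$ correspond to the homomorphisms from $\mu_{\ell^r}$ to the relative Picard functor \cite[Prop.~6.2.1]{Raynaud}. Thus $\phi$ gives a homomorphism $h\colon\mu_{\ell^\infty}\to J[\ell^\infty]$.

The finite part $\mathcal G$ of $\mathcal J[\ell^\infty]$ is an $\ell$-divisible group over $\sO_k$, and $J[\ell^\infty]/\mathcal G_k$ is constant \cite[Exp.~IX, \S\S2, 11]{SGA7}. There is no nonzero homomorphism $\mu_{\ell^\infty}\to\Q_\ell/\Z_\ell$ over $k$. This follows from connectedness if $\ell=\Char(k)$, and otherwise from the finiteness of the group of roots of unity in $k$. So $h$ lands in $\mathcal G_k$.

Homomorphisms between the generic fibers of $\ell$-divisible groups over $\sO_k$ extend over $\sO_k$. This is clear if $\ell\neq\Char(\kappa)$, and otherwise it is a theorem of Tate \cite[Thm.~4]{Tate} and de Jong \cite[Cor.~1.2]{dJBT}. Hence $\phi$ extends to a class on $\sC$ that is trivial along $c$.

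The special fiber of $\sC$ is connected and its normalization is smooth. By induction on $N$, the class vanishes at all its closed points. By Hensel's lemma, it vanishes at all closed points of $C$.
\end{proof}

\section{End of proofs in the tame case}\label{sec:end}
From now on $N\ge1$. We first treat the class group modulo one point.

\begin{prop}\label{prop:W}
Let $X\in\Sch_k$ be connected, $L/k$ finite and $x_0\in X(L)$. Then
\[
W=\Coker\bigl(x_{0*}\colon K_N(L)\to C^\tm(X)\bigr)
\]
is almost divisible.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:norm}(2), we may assume that $x_0$ is a closed point and $L=k(x_0)$. Lemma~\ref{lem:link} embeds $\Hom(W,\Z/\ell)$ in the space of tame systems vanishing at $x_0$. So $W/\ell$ is finite for every $\ell$ by Theorem~\ref{thm:tamefin}, and it is zero for almost all $\ell$ by Proposition~\ref{prop:large}.

We next show that $\Hom(W,\Z_\ell)=0$. Let $\theta\colon C^\tm(X)\to\Z_\ell$ satisfy $\theta_{x_0}=0$. Norm maps have finite cokernel, so $\theta_x$ vanishes if and only if its composite with the norm from a finite extension of $k(x)$ does. Using chains of curves and finite covers, we may therefore assume that $X$ is a nice curve and $x_0$ is rational.

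Then $C^\tm(X)/\ell^r=K_N(k)/\ell^r\oplus V_{\ell^r}$. By Proposition~\ref{prop:curve}, after subtracting a constant class, $\theta$ modulo $\ell^r$ is induced by a class in $H^1_\tm(X,\Z/\ell^r)$ that vanishes at $x_0$. By \eqref{eq:fincurve}, these classes form an inverse system of nonempty finite sets. So $\theta$ is induced by a tame class $\phi\in H^1(X,\Z_\ell)$ with $\phi_{x_0}=0$.

The class $\phi$ extends to $\ov X$. For $\ell=\Char(k)$ this is tameness. Otherwise its residues lie in the groups $H^0(k(x),\Z_\ell(-1))$, which vanish. Lemma~\ref{lem:Zl} now gives $\theta=0$.

Since $W/\ell$ is finite, $W_\ell=\varprojlim_rW/\ell^r$ is a finitely generated $\Z_\ell$-module in which $W$ has dense image. It has no nonzero map to $\Z_\ell$, so it is finite. It is zero for almost all $\ell$. Hence $|W/n|\le\prod_\ell|W_\ell|<\infty$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
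Choose a finite normal extension $L/k$, with automorphism group $G$, and a point $x_0\in X(L)$. The scheme $X_L$ is connected and $x_0$ is a rational point of it. So $C^\tm(X_L)_0$, the kernel of the norm to $K_N(L)$, is isomorphic to the group $W$ of $(X_L,x_0)$. It is almost divisible, and so is its image $I$ in $C^\tm(X)_0$.

Let $W$ now be the group attached to $(X,x_0)$. The cokernel of $C^\tm(X)_0\to W$ embeds in $K_N(k)/\Nm K_N(L)$, which is finite. So the image of this map is almost divisible. Its kernel is $x_{0*}(\Ker\Nm_{L/k})$.

For $\sigma\in G$ and $a\in K_N(L)$, we have $x_{0*}(\sigma a)=x_{1*}(a)$ for a conjugate $x_1\in X(L)$ of $x_0$. Hence $x_{0*}(\sigma a-a)=x_{1*}(a)-x_{0*}(a)$ lies in $I$. By Lemma~\ref{lem:norm}(3), the image of $x_{0*}(\Ker\Nm_{L/k})$ in $C^\tm(X)_0/I$ is finite. Thus $C^\tm(X)_0/I$ is almost divisible, and so is $C^\tm(X)_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
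We may assume that $X$ is connected. The map $\rho^\tm_X$ does not change if we replace $k$ by its separable closure in $\sO(X)$. So we may assume that $X$ is geometrically connected.

Let $D$ be the maximal divisible subgroup of $C^\tm(X)$. It lies in $\Ker(\rho^\tm_X)$, because the target of $\rho^\tm_X$ is profinite. The norm sends $\Ker(\rho^\tm_X)$ into $\Ker(\rho_k)$, which is divisible by (K4). For a closed point $x$, the composite
\[
K_N(k)\to K_N(k(x))\to C^\tm(X)\to K_N(k)
\]
is multiplication by $[k(x):k]$. So the norm maps $D$ onto $\Ker(\rho_k)$. It follows that $\Ker(\rho^\tm_X)\subset D+C^\tm(X)_0$. By Theorem~\ref{thm:zero}, $D$ has finite index in the latter group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
Part (1) follows from Theorem~\ref{thm:zero} and the isomorphism $\CH^{d+N}(X,N)\cong SK_N(X)$ \cite{Akhtar}. In (2), the cokernel is almost divisible by Proposition~\ref{prop:W}, applied to each connected component of $X$. By noetherian induction, every closed point of $X$ has a preimage of bounded degree. So the cokernel has finite exponent, and hence is finite.
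\end{proof}

\section{The case of unrestricted ramification}\label{sec:wild}
In this section $N=1$, and $X$ is integral and normal of positive dimension. We prove Theorem~\ref{thm:wild}.

Recall from \cite[\S\S3.6, 3.7, 4]{GKR} that an idele of $X$ has finitely many nonzero components. They lie in $k(x)^\times$ for $x\in X_{(0)}$, and in $K_2(k(C)_x)$ for $x\in\Delta(C)$. Here $C$ runs through the normalizations of the integral closed curves in $X$, and $k(C)_x$ is the completion. The group $C(X)$ is the quotient by the principal ideles, which come from the groups $K_2(k(C))$. The natural map $C(X)\to C^\tm(X)$ is surjective and compatible with reciprocity. Its kernel $U$ is divisible by every integer invertible in $k$.

\subsection{Reduction to the prime $p$}\label{sec:red}
If $X$ is proper, then $\rho_X=\rho^\tm_X$. If $\Char(k)=0$, then $\pi_1^{\ab}(X)=\pi_1^{\ab,\tm}(X)$, and $\Ker(\rho_X)$ is an extension of $\Ker(\rho_X^\tm)$ by the divisible group $U$. In both cases Theorem~\ref{thm:main} applies.

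From now on $\Char(k)=p$. The kernel $P$ of $\pi_1^{\ab}(X)\to\pi_1^{\ab,\tm}(X)$ is a pro-$p$ group, and we have an exact sequence
\[
0\to U\cap\Ker(\rho_X)\to\Ker(\rho_X)\to\Ker(\rho^\tm_X)\to P/\rho_X(U).
\]
Let $m$ be prime to $p$. The groups $P$ and $\rho_X(U)$ are uniquely $m$-divisible. So the first term is $m$-divisible and the last has no $m$-torsion. Thus $\Ker(\rho_X)/m$ embeds in $\Ker(\rho_X^\tm)/m$, whose order is bounded by Theorem~\ref{thm:main}. To finish the proof of (1), it suffices to show that $\Ker(\rho_X)$ is $p$-divisible when $X$ is affine.

\subsection{Affine schemes}
We identify a function $f$ with its Artin--Schreier class. For a local field $F$ of characteristic $p$, write $\inv_F$ also for the surjection $\Omega^1_F\to H^2(F,\Z/p(1))=\Z/p$. On $K=F((s))$, the reciprocity pairing is given, up to sign, by
\begin{equation}\label{eq:res}
(f,a]=\inv_F\Res(f\dlog a),\qquad f\in K,\ a\in K_2(K);
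\end{equation}
see \cite[Part~I, \S\S5, 7]{Inv}.

\begin{lem}\label{lem:affine}
Let $C$ be an affine regular curve with function field $K$, and $\mathfrak c\subset\sO(C)$ a nonzero ideal. Let $a_x\in K_2(K_x)$, for $x\in\Delta(C)$, satisfy $\sum_x(f,a_x]=0$ for all $f\in\mathfrak c$. Then there is $b\in K_2(K)$ with $a_x-b\in pK_2(K_x)$ for all $x\in\Delta(C)$.
\end{lem}
\begin{proof}
We may pass to a finite radicial cover $C'$. Indeed, the $a_x$ are norms by Lemma~\ref{lem:norm}(1). The hypothesis persists for $\mathfrak c\,\sO(C')$, because $f$ and $f^p$ have the same Artin--Schreier class. So assume that $\ov C$ is smooth and that $\Delta=\Delta(C)$ is \'etale over $k$.

By \eqref{eq:res}, the $k$-linear map
\[
\mathfrak c\to\Omega^1_k,\qquad f\mapsto\sum_{x\in\Delta}\mathrm{Tr}_{k(x)/k}\Res_x(f\dlog a_x)
\]
lands in the kernel of $\inv_k$. Since $\Omega^1_k$ has dimension one, the map is zero.

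Let $E$ be the divisor of $\mathfrak c$, and $\mathcal L=\Omega^2_{\ov C}(E)$. By Serre duality, the class of $(\dlog a_x)_x$ in $H^1(\ov C,\mathcal L(-m\Delta))$ vanishes for every $m$. So some $\omega_m\in H^0(C,\mathcal L)$ is congruent to $\dlog a_x$ modulo $\mathcal L(-m\Delta)$ at each $x\in\Delta$. For large $m$ it is unique, hence independent of $m$. We obtain $\omega\in\Omega^2_K$ that equals $\dlog a_x$ in $\Omega^2_{K_x}$ for every $x\in\Delta$.

As $\Delta\ne\emptyset$, the form $\omega$ is fixed by the Cartier operator. By the Bloch--Gabber--Kato theorem \cite{BK}, $\omega=\dlog b$ for some $b\in K_2(K)$, and $a_x-b\in pK_2(K_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}(1)]
By \S\ref{sec:red}, we may assume that $X$ is affine and $\Char(k)=p$. Let $a\in\Ker(\rho_X)$ be represented by an idele supported on a reduced closed curve $Z\subset X$.

Let $C$ be the normalization of a component of $Z$. There is a nonzero ideal $\mathfrak c\subset\sO(C)$ whose elements, extended by zero, are regular functions on $Z$ vanishing at the closed points in the support of $a$. These functions lift to $X$, so their Artin--Schreier classes kill $a$. Apply Lemma~\ref{lem:affine} to each $C$. Modulo principal ideles and multiples of $p$, we may then assume that $a$ is supported on a finite set $\Sigma$ of closed points.

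This idele is still killed by $H^1(X,\Z/p)$, and $\sO(X)\to\prod_{x\in\Sigma}k(x)$ is surjective. So every component $a_x$ is a $p$-th power, by local class field theory. Thus $a=pa'$ in $C(X)$.

Finally, $H^2(X,\Z/p)=0$ because $X$ is affine. So $H^1(X,\Q_p/\Z_p)$ is divisible, and $\pi_1^{\ab}(X)$ has no $p$-torsion. Hence $a'\in\Ker(\rho_X)$.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Theorem~\ref{thm:wild}(2)]
Let $X$ be open in a smooth connected affine scheme $X'$. Removing from $X'$ the divisorial components of $X'\setminus X$ leaves an affine scheme. So we may assume that $X'\setminus X$ is nonempty of codimension at least two. Then $\pi_1^{\ab}(X)=\pi_1^{\ab}(X')$ by purity of the branch locus.

Choose an integral closed curve $Z_0\subset X$ whose closure in $X'$ meets $X'\setminus X$. Let $C$ be its normalization, and let $x\in\Delta(C)$ have its center in $X'$. Write $k(C)_x=F((s))$ with $F=\mathbb F_q((t))$.

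The ring $\sO(Z_0)$ contains a nonzero ideal of $\sO(C)$. By Riemann--Roch, for every large $m$ there is $f_m\in\sO(Z_0)$ with a pole of order exactly $m$ at $x$. Let $b_ms^{-m}$ be its leading term. For large $m$ prime to $p$, choose $c_m\in F$ with $\inv_F(b_mc_m\dlog t)\ne0$, and put
\[
u_m=\{1+c_ms^m,t\}\in K_2(k(C)_x).
\]
Every character of $\pi_1^{\ab}(X)$ is unramified at $x$, so $u_m\in\Ker(\rho_X)$. Formula \eqref{eq:res} gives $(f_m,u_m]\ne0$, and $(f_m,u_{m'}]=0$ for $m'>m$.

Suppose that a combination $u=\sum e_mu_m$ lies in $pC(X)$, with some $e_m$ prime to $p$. This relation involves only ideles and principal ideles supported on some reduced closed curve $Z\supset Z_0$ in $X$. The curve $Z$ has no complete component, so it is affine, and each $f_m$ extends to it.

By the reciprocity law on the normalized components of $Z$, the Artin--Schreier class of this extension kills the principal ideles of $Z$. It also kills multiples of $p$. Hence $(f_m,u]=0$ for every $m$. This fails for the least $m$ with $e_m$ prime to $p$. So the $u_m$ are linearly independent in $C(X)/p$, and therefore in $\Ker(\rho_X)/p$.
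\end{proof}

\begin{thebibliography}{99}
\bibitem{Akhtar} R. Akhtar, {\sl Milnor $K$-theory of smooth varieties}, $K$-Theory {\bf 32} (2004), 269--291.
\bibitem{Bloch} S. Bloch, {\sl Algebraic $K$-theory and class field theory for arithmetic surfaces}, Ann. of Math. {\bf 114} (1981), 229--265.
\bibitem{BK} S. Bloch, K. Kato, {\sl $p$-adic \'etale cohomology}, Publ. Math. IH\'ES {\bf 63} (1986), 107--152.
\bibitem{CP} F. Charles, B. Poonen, {\sl Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. {\bf 29} (2016), 81--94.
\bibitem{dJ} A. J. de Jong, {\sl Families of curves and alterations}, Ann. Inst. Fourier {\bf 47} (1997), 599--621.
\bibitem{dJBT} A. J. de Jong, {\sl Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. {\bf 134} (1998), 301--333.
\bibitem{Drinfeld} V. Drinfeld, {\sl On a conjecture of Deligne}, Moscow Math. J. {\bf 12} (2012), 515--542.
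\bibitem{Fesenko} I. Fesenko, {\sl Sequential topologies and quotients of Milnor $K$-groups of higher local fields}, St. Petersburg Math. J. {\bf 13} (2002), 485--501.
\bibitem{Inv} I. Fesenko, M. Kurihara (eds.), {\sl Invitation to higher local fields}, Geom. Topol. Monogr. {\bf 3} (2000).
\bibitem{Forre} P. Forr\'e, {\sl The kernel of the reciprocity map of varieties over local fields}, J. Reine Angew. Math. {\bf 698} (2015), 55--69.
\bibitem{SGA7} A. Grothendieck, {\sl Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. {\bf 288}, Springer, 1972.
\bibitem{GKR} R. Gupta, A. Krishna, J. Rathore, {\sl Tame class field theory over local fields}, arXiv:2209.02953.
\bibitem{GKR2} R. Gupta, A. Krishna, J. Rathore, {\sl Motivic cohomology and $K$-groups of varieties over higher local fields}, arXiv:2603.21000.
\bibitem{HW} C. Haesemeyer, C. Weibel, {\sl The norm residue theorem in motivic cohomology}, Ann. of Math. Stud. {\bf 200}, Princeton, 2019.
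\bibitem{HS} T. Hiranouchi, R. Sugiyama, {\sl Divisibility and torsion in higher Chow groups over arithmetic fields}, arXiv:2609.11178.
\bibitem{Izh} O. Izhboldin, {\sl On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. {\bf 4} (1991), 129--144.
\bibitem{JS} U. Jannsen, S. Saito, {\sl Kato homology of arithmetic schemes and higher class field theory over local fields}, Doc. Math., Extra Vol. Kato (2003), 479--538.
\bibitem{Kato} K. Kato, {\sl A generalization of local class field theory by using $K$-groups. II}, J. Fac. Sci. Univ. Tokyo {\bf 27} (1980), 603--683.
\bibitem{KS83} K. Kato, S. Saito, {\sl Unramified class field theory of arithmetical surfaces}, Ann. of Math. {\bf 118} (1983), 241--275.
\bibitem{KS86} K. Kato, S. Saito, {\sl Global class field theory of arithmetic schemes}, Contemp. Math. {\bf 55} (1986), 255--331.
\bibitem{KeScJNT} M. Kerz, A. Schmidt, {\sl Covering data and higher dimensional global class field theory}, J. Number Theory {\bf 129} (2009), 2569--2599.
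\bibitem{KeSc} M. Kerz, A. Schmidt, {\sl On different notions of tameness in arithmetic geometry}, Math. Ann. {\bf 346} (2010), 641--668.
\bibitem{Luders} M. L\"uders, {\sl Higher dimensional local class field theory}, arXiv:2609.34437.
\bibitem{Neukirch} J. Neukirch, {\sl Class field theory}, Grundlehren Math. Wiss. {\bf 280}, Springer, 1986.
\bibitem{Raynaud} M. Raynaud, {\sl Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES {\bf 38} (1970), 27--76.
\bibitem{Saito} S. Saito, {\sl Class field theory for curves over local fields}, J. Number Theory {\bf 21} (1985), 44--80.
\bibitem{Sato} K. Sato, {\sl Non-divisible cycles on surfaces over local fields}, J. Number Theory {\bf 114} (2005), 272--297.
\bibitem{Shiho} A. Shiho, {\sl On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo {\bf 14} (2007), 567--635.
\bibitem{Tate} J. Tate, {\sl $p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.
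\bibitem{Voevodsky} V. Voevodsky, {\sl On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. {\bf 174} (2011), 401--438.
\bibitem{Wiesend} G. Wiesend, {\sl Class field theory for arithmetic schemes}, Math. Z. {\bf 256} (2007), 717--729.
\bibitem{Yamazaki} T. Yamazaki, {\sl The Brauer--Manin pairing, class field theory, and motivic homology}, Nagoya Math. J. {\bf 210} (2013), 29--58.
\bibitem{Yoshida} T. Yoshida, {\sl Finiteness theorems in the class field theory of varieties over local fields}, J. Number Theory {\bf 101} (2003), 138--150.
\bibitem{Zheng} W. Zheng, {\sl Sur l'ind\'ependance de $l$ en cohomologie $l$-adique sur les corps locaux}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 291--334.
\end{thebibliography}
\end{document}
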